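\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}
\newtheorem{Remark}[equation]{Remark}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}

\title{Steady Euler flows in every homotopy class: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Cardona, every non-vanishing vector field on a closed orientable manifold of odd dimension is homotopic to a steady Euler flow, for some metric, with constant Bernoulli function. We give a short proof that uses only textbook differential topology and is the same in all dimensions. The open book that it needs is built by cancelling handles directly, without the Whitney trick or the $s$-cobordism theorem. The homotopy class is prescribed by twisting the flow along a closed braid, without contact topology.
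\end{abstract}

\maketitle

\section{Introduction}

The steady motions of an ideal fluid on a Riemannian manifold $(M,g)$ are the vector fields $X$ that satisfy the stationary Euler equations
\begin{equation*}
\begin{cases}
\nabla_XX=-\nabla p\\
\operatorname{div}X=0
\end{cases}
\end{equation*}
for some pressure $p$. The quantity $p+\frac12g(X,X)$ is called the Bernoulli function. Once the metric is allowed to vary, the existence of non-vanishing solutions becomes a topological question. In dimension three it is answered by contact geometry: Reeb fields are steady flows \cite{EG}, and they occur in every homotopy class \cite{Lu,Ma}. In higher odd dimensions, Gluck announced that geodesible fields always exist, and Hajduk and Walczak \cite{HW} proved this by induction on the binding of an open book. Cardona showed that the field can also be made volume-preserving and placed in any homotopy class. This note gives a simpler proof of his result.

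\begin{theorem}[{\cite[Theorem 1.1]{Car}}]\label{main}
Let $M$ be a closed orientable manifold of odd dimension. Every non-vanishing vector field on $M$ is homotopic, through non-vanishing fields, to one that solves the stationary Euler equations for some metric, with constant Bernoulli function.
\end{theorem}

The words ``closed'' and ``orientable'' are implicit in the statement in \cite{Car}, whose proof works with compact manifolds and volume forms.

That proof rests on three substantial theorems. The first is Quinn's theorem \cite{Q} on open books whose pages have handles of at most middle index; it depends on the $s$-cobordism theorem, and in dimension five on a stable version of it. The second is the higher dimensional form of Etnyre's theorem \cite{Et} on hyperplane fields carried by such open books. The third is the Lutz--Martinet theorem. We use none of them, and we do not assume that open books exist. Two observations replace them.

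\begin{itemize}
\item Cut $M^{2n+1}$ into two handlebodies, and enlarge a piece $P$ of their common boundary until both are products over $P$. Any $n$-handle on one side and any $n$-handle on the other can be removed together by adding three handles to $P$, however their belt spheres intersect.
\item The formula that extends a flow from the binding also reverses the flow along any closed braid. The homology class of the braid and its number of crossings account for all homotopy classes of vector fields.
\end{itemize}

Several ingredients are borrowed. The induction on the binding is that of \cite{HW,Car}. Open books in odd dimensions are due to Alexander \cite{Al}, Winkelnkemper \cite{Wi}, Lawson \cite{La} and Quinn \cite{Q}, and the plan of making two handlebodies into products over a common page goes back to \cite{Wi,La}. For related handle constructions see \cite{Gi} in dimension three and \cite{Hs} in general. The step that we believe to be new is the three-handle cancellation, which takes the place of the $s$-cobordism theorem. Our twist is a higher dimensional form of the half Lutz twist, and its effect is computed with framed links, as in the usual proof of the Lutz--Martinet theorem. The invariant volume comes from Calabi's device of summing forms supported near closed transversals \cite{Cal}.

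\medskip
\noindent\textbf{Plan of the paper.}
Section \ref{sec:pre} restates the problem with differential forms and gives the one local model that we need. Section \ref{sec:ob} constructs the open book. Section \ref{sec:flow} constructs the flows and proves Theorem \ref{main}.

\section{Geodesible volume-preserving fields}\label{sec:pre}

\begin{defi}
An \textbf{Euler triple} $(X,\alpha,\mu)$ consists of a vector field, a one-form and a volume form with
\[
\alpha(X)>0,\qquad \iota_Xd\alpha=0,\qquad d\iota_X\mu=0 .
\]
\end{defi}

In the language of \cite{Car}, the pair $(\alpha,\iota_X\mu)$ is a stable Eulerisable structure. Replacing $X$ by $X/\alpha(X)$ and $\mu$ by $\alpha(X)\mu$, we can always \emph{normalize} a triple so that $\alpha(X)=1$. The next lemma is well known.

\begin{lemma}\label{metric}
The field $X$ of a normalized Euler triple solves the stationary Euler equations for some metric, with constant Bernoulli function.
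\end{lemma}

\begin{proof}
Declare $X$ to be a unit vector orthogonal to $\ker\alpha$, and put any metric on $\ker\alpha$. If $\dim M>1$, rescale the latter so that the Riemannian volume is $\mu$. Then $\operatorname{div}X=0$, which is automatic if $\dim M=1$. Since $\alpha=g(X,\cdot)$, we have
\[
g(\nabla_XX,\cdot)=\iota_Xd\alpha+\tfrac12\,d\big(g(X,X)\big)=0 .
\]
So $X$ is a solution with $p=0$ and Bernoulli function $\frac12$.
\end{proof}

On the unit ball $D^{2j}\subset\C^j$ write $r=|z|$. Let $H$ generate the action $z\mapsto e^{is}z$, and let $\lambda=r^{-2}\sum(x_i\,dy_i-y_i\,dx_i)$ for $r>0$. Then $\lambda(H)=1$, and $\iota_Hd\lambda=0$ because $\lambda$ is invariant under the action.

\begin{lemma}\label{model}
Let $(R,\beta,\mu_Y)$ be a normalized Euler triple on $Y$, and let $\phi(r)$ be a smooth function equal to $0$ or to $\pi$ near $r=0$. On $Y\times D^{2j}$ put
\[
X_\phi=\cos\phi\,R+\sin\phi\,H,\qquad \alpha_\phi=\cos\phi\,\beta+\sin\phi\,\lambda .
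\]
Then $\alpha_\phi(X_\phi)=1$ and $\iota_{X_\phi}d\alpha_\phi=0$. Moreover $\chi(r)X_\phi$ preserves the product volume for every smooth function $\chi$ that is constant near $0$.
\end{lemma}

\begin{proof}
The first identity is clear. In
\[
d\alpha_\phi=\phi'\,dr\wedge(\cos\phi\,\lambda-\sin\phi\,\beta)+\cos\phi\,d\beta+\sin\phi\,d\lambda ,
\]
each of the forms $dr$, $\cos\phi\,\lambda-\sin\phi\,\beta$, $d\beta$ and $d\lambda$ is annihilated by $X_\phi$. Finally, $R$ and $H$ preserve both $r$ and the product volume.
\end{proof}

\section{Open book decompositions}\label{sec:ob}

\begin{defi}
An \textbf{open book} of $M$ consists of a non-empty closed submanifold $B$ with a neighborhood $B\times D^2$, and a fibration $\theta\colon M\setminus B\to\R/2\pi\Z$ that equals the angular coordinate on $B\times(D^2\setminus0)$. We call $B$ the binding and the fibers the pages.
\end{defi}

\begin{theorem}\label{book}
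Every closed connected manifold of dimension $2n+1\geq3$ has an open book with connected pages.
\end{theorem}

A \emph{cobordism} from $P$ to $Q$ will mean a compact $(2n+1)$-manifold $W$ whose boundary is divided into two pieces $P$ and $Q$ along $B=\partial P=\partial Q$. We introduce and smooth corners freely; in particular $B$ may be spread into a wall $B\times I$. A handle decomposition builds $W$ from $P\times I$ by attaching handles, one after another, to the interior of the top. We use the following standard facts \cite{Mi1,Wa}.
\begin{enumerate}
\item[(a)] Handles can be attached in order of increasing index, and those of equal index in any order. A closed connected manifold has a decomposition with one $0$-handle and one top handle.
\item[(b)] A $k$-handle and a $(k+1)$-handle attached right after it cancel if the belt sphere of the first meets the attaching sphere of the second transversally in one point.
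\item[(c)] A map from a closed $j$-manifold to a $d$-manifold is homotopic to an embedding if $d\geq2j+1$. Homotopic embeddings are isotopic if $d\geq2j+2$.
\end{enumerate}

\subsection{Absorbing a disc}

Let $\Delta\subset Q$ be a properly embedded $k$-disc with a thin tubular neighborhood $N=\Delta\times D^l$, where $l=2n-k$. To \emph{absorb} $\Delta$ is to move $N$ from $Q$ to $P$. The manifold $W$ does not change, but it becomes a cobordism from $P\cup N$ to $\overline{Q\setminus N}$. Thus $P$ gains a $k$-handle.

To see the effect on the handles of $W$, take a second copy $h=\Delta'\times D^l$ of $N$, and glue $h\times I$ to the wall along $(N\cap B)\times I$. The result $W^h$ is a cobordism from $P\cup h$ to $Q\cup h$ with the same handles as $W$. Its top contains the $k$-sphere $S_\Delta=\Delta\cup\Delta'$.

\begin{lemma}\label{absorb}
After absorbing $\Delta$, the cobordism $W$ is diffeomorphic to $W^h$ with a $(k+1)$-handle $u$ attached along $S_\Delta$.
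\end{lemma}

\begin{proof}
Attach $u=D^{k+1}\times D^l$ along $N\cup h=S_\Delta\times D^l$. Then $(h\times I)\cup u=G\times D^l$, where $G=(\Delta'\times I)\cup D^{k+1}$ is a $(k+1)$-ball. Its boundary consists of the two discs $F=(\partial\Delta\times I)\cup\Delta$ and $\Delta'\times0$. Since $G\times D^l$ is glued to $W$ exactly along $F\times D^l$, it is a collar over that piece of $\partial W$. Shrinking the collar gives a diffeomorphism onto $W$ that preserves $P$ and takes $h\times0$ to $F\times D^l$. Once the wall is collapsed, $F\times D^l$ is $N$.
\end{proof}

Call $\Delta$ \emph{dual} to a $k$-handle $\sigma$ of $W$ if it misses the handles attached after $\sigma$ and meets the belt sphere of $\sigma$ transversally in one point. In that case $u$ can be attached right after $\sigma$, and cancels it by (b). Hence \emph{absorbing a disc dual to $\sigma$ removes $\sigma$ and creates no new handle.}

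\begin{lemma}\label{dual}
Suppose that $P$ is connected and is a union of handles of index at most $n$, and that the handles of $W$ have indices between $1$ and $n$. Let $B_0$ be a component of $B$. After an isotopy of attaching maps, the first handle of $W$ has a dual disc with boundary in $B_0$.
\end{lemma}

\begin{proof}
Turned upside down, $P$ is built from $B$ with handles of index at least $n$. So for $n\geq2$ we have $B=B_0$, and $(P,B_0)$ is $(n-1)$-connected. The latter also holds for $n=1$, as $P$ is connected.

Let the first handle $\sigma$ have index $k$. Its attaching sphere $S^{k-1}\subset P$ is then homotopic into $B_0$. By (c), it is isotopic to the push-off of a sphere embedded in $B_0$. Therefore an embedded cylinder in $P$ joins the attaching sphere to $B_0$.

The cylinder leaves the attaching region $S^{k-1}\times D^{2n+1-k}$ along the graph of a map $S^{k-1}\to S^{2n-k}$. This map extends over $D^k$, because $k-1<2n-k$. The graph of the extension lies in $D^k\times S^{2n-k}\subset\partial\sigma$, and caps off the cylinder to a disc that crosses the belt sphere $0\times S^{2n-k}$ once. The later attaching spheres have dimension at most $n-1$, and $k+(n-1)<2n$. So they, and thin attaching regions around them, can be taken disjoint from this disc.
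\end{proof}

\subsection{Cancelling all handles}

\begin{proof}[Proof of Theorem \ref{book}]
By a \emph{splitting} we mean a decomposition $M=W_-\cup W_+$ along a common boundary $P\cup Q$, in which both $W_-$ and $W_+$ are cobordisms from $P$ to $Q$ that satisfy the hypotheses of Lemma \ref{dual}. Absorbing a disc of $Q$ acts on both sides at once.

A splitting exists. Decompose $M$ as in (a), let $W_-$ be the union of the handles of index at most $n$, and let $W_+$ be the rest, turned upside down. Their common boundary is connected; let $P$ be a disc in it. Any two such discs are isotopic, so on each side we may regard the $0$-handle as $P\times I$.

It suffices to find a splitting in which $W_\pm$ have no handles. Indeed, $M$ is then the union of $B\times D^2$ and two copies of $P\times I$ glued end to end, which is an open book. The binding $B=\partial P$ is non-empty because $P$ has no handle of index $2n$.

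\smallskip
\noindent\textbf{Step 1: handles of index less than $n$.}
Let $k$ be the lowest index that occurs in $W_-$ or $W_+$, and suppose $k<n$. Attach a $k$-handle first on its side, and absorb a disc dual to it. That side loses the $k$-handle, and by Lemma \ref{absorb} the other side gains a $(k+1)$-handle. Repeating this, we reach a splitting in which $W_\pm$ have only $n$-handles, say $m_\pm$ of them. Since $W_\pm$ have odd dimension,
\[
\chi(P)+(-1)^nm_\pm=\chi(W_\pm)=\tfrac12\chi(P\cup Q).
\]
Hence $m_-=m_+$, and it is enough to remove one handle from each side.

\smallskip
\noindent\textbf{Step 2: swapping an $n$-handle.}
Let $\Delta$ be dual to an $n$-handle $\sigma$ of $W_-$, and absorb it. Then $W_-$ loses $\sigma$, and $W_+$ becomes $W_+^h\cup u$ with $u$ of index $n+1$. Now hand $u$ over to $W_-$. Seen from there it is an $n$-handle, attached last, with belt sphere $S_\Delta$. We obtain a new splitting, in which
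\begin{itemize}
\item $Q$ is replaced by $Q\cup h$;
\item $W_+$ is replaced by $W_+^h$, so it has the same handles as before;
\item $\sigma$ is replaced by a last $n$-handle of $W_-$ with belt sphere $S_\Delta$.
\end{itemize}
We call this a \emph{swap along $\Delta$}. A disc dual to a handle of $W_+$ remains so after the swap, provided that its boundary is disjoint from $\partial\Delta$.

\smallskip
\noindent\textbf{Step 3: removing a pair of $n$-handles.}
By Lemma \ref{dual}, choose discs $a$ and $b$ dual to the first handles $\sigma$ of $W_-$ and $\tau$ of $W_+$, with boundaries in the same component $B_0$ of $B$. These boundaries are $(n-1)$-spheres in a $(2n-1)$-manifold, so we may assume that they are disjoint. The interiors of $a$ and $b$ may intersect arbitrarily.

Swap along $a$. This replaces $\sigma$ by a last handle $\sigma'$ with belt sphere $S_a\subset Q\cup h$. The cocore $c$ of $h$ is an $n$-disc that crosses $S_a$ once, so it is dual to $\sigma'$. It is also \emph{disjoint from $b$}, since $b\subset Q$.

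The boundary of $Q\cup h$ is obtained from $B$ by surgery on $\partial a\subset B_0$, and every component that comes from $B_0$ meets $\partial c$. So there is an arc in this boundary from $\partial c$ to $\partial b$, with interior disjoint from both. Push a finger of $\partial c$ along the arc until it has passed through $\partial b$ once. Insert the trace of this isotopy in a collar of the boundary that misses $S_a$ and in which $b$ and $c$ are products. This turns $c$ into a disc $a'$ that is still dual to $\sigma'$, meets $b$ transversally in exactly one point, and has boundary disjoint from $\partial b$.

Swap along $a'$. This replaces $\sigma'$ by a last handle $\sigma''$ whose belt sphere $S_{a'}$ meets $b$ exactly where $a'$ does. Thus $b$ is now dual both to $\sigma''$ in $W_-$ and to $\tau$ in $W_+$. Absorbing $b$ removes both handles.
\end{proof}

\section{Steady Euler flows in every homotopy class}\label{sec:flow}

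Let $M$ be closed, connected and oriented, of dimension $2n+1\geq3$, with an open book $(B,\theta)$ given by Theorem \ref{book}. Assume that $B$ carries a normalized Euler triple; this will be the induction hypothesis. Fix two monotone functions on $[0,1]$, both constant near $0$ and on $[\frac12,1]$:
\[
\phi\ \text{ goes from } 0 \text{ to } \tfrac\pi2,\qquad\quad \psi\ \text{ goes from } \pi \text{ to } 0 .
\]
Lemma \ref{model}, with $Y=B$ and $j=1$, gives $X_\phi$ and $\alpha_\phi$ on $B\times D^2$. For $r\geq\frac12$ they equal $\partial_\theta$ and $d\theta$. Extend $X_\phi$ to a vector field $Z$ on $M$ with $d\theta(Z)=1$ outside $B\times D^2$. Such extensions form a convex set, so the choice will not affect any homotopy class.

\subsection{Twisting along a braid}

A \emph{braid} is a closed one-dimensional submanifold $L\subset M\setminus(B\times D^2)$ that is transverse to the pages, oriented by $d\theta$. Since $M$ is oriented, each component has a thin tube $S^1\times D^{2n}$ on which $d\theta=dt$, where $t$ is the coordinate on $S^1$. Define a non-vanishing field $Z_L$ by
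\[
Z_L=\cos\psi(r)\,Z+\sin\psi(r)\,\partial_r\ \text{ in the tubes},\qquad Z_L=Z\ \text{ elsewhere}.
\]

\begin{prop}\label{flow}
For every braid $L$, possibly empty, there is an Euler triple $(X,\alpha,\mu)$ on $M$ with $X$ homotopic to $Z_L$.
\end{prop}

\begin{proof}
Lemma \ref{model}, with $Y=S^1$ and $j=n$, gives $X_\psi$ and $\alpha_\psi$ on each tube. For $r\geq\frac12$ they equal $\partial_t$ and $d\theta$. Let $\alpha$ be $\alpha_\phi$ on $B\times D^2$, $\alpha_\psi$ on the tubes, and $d\theta$ elsewhere. Let $\mu$ be a volume form that agrees, up to sign, with the product volume on each of these model neighborhoods.

Choose $\chi(r)\geq0$ equal to $1$ on $[0,\frac12]$ and to $0$ near $1$. Let $X_0$ be $\chi X_\phi$ on $B\times D^2$, $\chi X_\psi$ on the tubes, and zero elsewhere. By Lemma \ref{model}, it preserves $\mu$ and satisfies $\iota_{X_0}d\alpha=0$ and $\alpha(X_0)\geq0$. The function $\alpha(X_0)$ vanishes only on a compact subset of the open set $E$ obtained from $M$ by deleting the sets $\{r\leq\frac12\}$.

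On $E$ we have $\alpha=d\theta$, and $\theta\colon E\to S^1$ is a bundle with connected fibers. So every $x\in E$ lies on a section. Take a tube $S^1\times D^{2n}\subset E$ around this section with $d\theta=dt$, and let $\nu_x$ be the pull-back of a bump $2n$-form on $D^{2n}$. This form is closed. With the right sign of $\nu_x$, the equation $\iota_{Y_x}\mu=\nu_x$ defines a non-negative multiple $Y_x$ of $\partial_t$ that is non-zero at $x$. It preserves $\mu$, and $\iota_{Y_x}d\alpha=0$ because $d\alpha=0$ on $E$. By compactness, a finite sum
\[
X=X_0+Y_{x_1}+\dots+Y_{x_s}
\]
has $\alpha(X)>0$ everywhere. Thus $(X,\alpha,\mu)$ is an Euler triple.

For the homotopy class, we may take $Z=\partial_t$ on the tubes around $L$. Rotating $\partial_r$ to $H$ deforms $Z_L$ into the field that equals $X_\psi$ in these tubes and $Z$ elsewhere. The form $\alpha$ is positive both on this field and on $X$, so linear interpolation joins them.
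\end{proof}

\subsection{Every class comes from a braid}

The directions in $TM$ form an oriented $S^{2n}$-bundle, and we recall what obstruction theory says about its sections \cite[Part III]{St}. A non-vanishing field $V$ has a class
\[
d(V)\in H^{2n}(M;\Z)\cong H_1(M;\Z),
\]
represented for generic $V$ by the oriented curve along which $V$ points opposite to $Z$. If $d(V)=d(V')$ and $C$ is any ball, then $V$ can be deformed to agree with $V'$ outside $C$. Two fields that agree outside $C$ have a difference in $\pi_{2n+1}(S^{2n})$. This difference is additive, and the fields are homotopic if it vanishes.

\begin{prop}\label{classes}
Every non-vanishing field $V$ on $M$ is homotopic to $Z_L$ for some braid $L$.
\end{prop}

\begin{proof}
Outside $B\times D^2$, identify the sphere of directions in $\R Z\oplus\ker d\theta$ with $\ker d\theta\cup\{\infty\}$, so that $Z$ is $\infty$ and $-Z$ is $0$. Up to homotopy, $Z_L$ is then the Pontryagin--Thom collapse of $L$, whose normal bundle is $\ker d\theta$. In particular $d(Z_L)=[L]$, with the appropriate sign convention for $d$.

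Every class in $H_1(M;\Z)$ is represented by a section of $\theta$. Indeed, represent it by a loop that misses $B\times D^2$. Add meridians of $B$, which are trivial in $M$, until $\theta$ has degree one on the loop. The homotopy lifting property then deforms the loop into a section.

So we can choose a braid $L$, made of two disjoint sections, with $[L]=d(V)$. As the pages are connected, there is a box $C=[0,\varepsilon]\times D^{2n}$, with $d\theta=dt$ for the first coordinate $t$, that $L$ crosses in two vertical segments. We may take $Z=\partial_t$ on $C$, and assume that $V=Z_L$ outside $C$.

For $k\in\Z$, form a braid $L_k$ by giving the two segments $k$ half twists inside $[0,\varepsilon]\times D^2$. Then $Z_{L_k}=Z_L$ outside $C$. Inside $C$, both fields are the Pontryagin--Thom maps \cite{Mi2} of braids framed by constant horizontal vectors. We claim that their difference takes every value in $\pi_{2n+1}(S^{2n})$ as $k$ varies.

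For $n=1$, close up both braids in $\R^3$ by the same framed arcs. The Hopf invariant of a framed link is its linking number with its push-off. Our framing is the blackboard framing, so each half twist changes this number by one, with the sign of the crossing. Hence the difference is $k$ times a generator of $\pi_3(S^2)$. For $n>1$ the framed braids are the same, with $2n-2$ constant vectors added, so the difference is the iterated suspension of the previous one. By Freudenthal's theorem, the suspension $\pi_3(S^2)\to\pi_{2n+1}(S^{2n})$ is onto. This proves the claim.

Choosing $k$ so that $Z_{L_k}$ and $V$ have the same difference from $Z_L$, we conclude that they are homotopic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $M$ is connected. On the circle, the two homotopy classes contain the fields of the triples $(\pm\partial_t,\pm dt,dt)$. Now let $\dim M=2n+1\geq3$, and suppose that all closed orientable manifolds of dimension $2n-1$ carry Euler triples. The binding given by Theorem \ref{book} is such a manifold. By Propositions \ref{flow} and \ref{classes}, $M$ carries an Euler triple, and its field can be chosen in any homotopy class. This completes the induction. Normalizing the triple does not change the homotopy class, and Lemma \ref{metric} provides the metric.
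\end{proof}

\begin{Remark}
As in \cite{Car}, the class $[\iota_X\mu]\in H^{2n}(M;\R)$ can be prescribed too. Adding one more field $Y_x$ in Proposition \ref{flow} changes it by an arbitrary positive multiple of the Poincar\'e dual of a section in $E$. By the argument in Proposition \ref{classes}, these sections represent all of $H_1(M;\Z)$, so their positive combinations fill $H_1(M;\R)$. Unlike the flows of \cite{Car}, ours are not positively transverse to the pages, since they run backwards along $L$.
\end{Remark}

\end{document}
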